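\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks[1]
\begin{document}

\title{Global Reconstruction of Flat and Curved $\Lambda$CDM Universes in $f(Q)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct $f(Q)$ theories that reproduce the $\Lambda$CDM expansion exactly, from the big bang to the de Sitter future, with dust, radiation and spatial curvature. For every flat or open history, and every closed history with $\sup|\Omega_k|<1$, we obtain a two-parameter family of analytic Lagrangians whose coupling $f_Q$ evolves between positive bounds. This answers the non-flat reconstruction problem posed by Gadbail, Mandal and Sahoo. The family contains models with $f(0)=0$, which have no cosmological constant. In flat space we classify the reconstructions with bounded $f_Q$ on all three homogeneous and isotropic connections. Apart from general relativity and the known $\sqrt{-Q}$ model, only the new family exists, and it exists exactly when the connection exceeds a threshold. The classification extends to small curvature, apart from one sector of closed universes with radiation.
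\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model gives a simple account of the accelerated expansion of the universe \cite{Riess,Perlmutter}. It is therefore natural to ask which modified theories of gravity have the same expansion history. Reconstruction methods address this by solving the field equations for the Lagrangian. They were developed for $f(R)$ gravity in \cite{Nojiri,Dunsby}.

In $f(Q)$ gravity \cite{BHK}, Gadbail, Mandal and Sahoo \cite{GMS} considered the flat universe with the connection that vanishes in Cartesian coordinates. For dust they obtained, in our sign convention,
\begin{equation}\label{known}
f(Q)=Q-2\Lambda+c_1\sqrt{-Q};
\end{equation}
see also \cite{Albuquerque,Khyllep}. They left the non-flat case as an open problem.

Homogeneity and isotropy allow three branches of connections in flat space and one in curved space \cite{Hohmann,DAmbrosio,Dimakis}. The work closest to ours is that of Chakraborty et al.\ \cite{Chakraborty}, who treated the three flat branches with dust. On the second branch they found a quadratic Lagrangian. On the third they decoupled an equation for the connection and integrated it numerically, over a finite redshift range chosen to avoid a singularity. In curved space, a special open connection with the background equations of $f(T)$ gravity has been studied in \cite{Jensko,Nashed}. Berrabah \cite{Berrabah} reproduced prescribed flat histories with connections that need not share the symmetries of the metric, for as long as $f_{QQ}\dot Q\neq0$.

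Two obstacles stand between a local reconstruction and a theory that covers the whole history. First, a dynamical connection can become singular in finite time \cite{Guzman}. Second, the reconstruction gives $f$ and $Q$ as functions of time, and on the dynamical branches these define a nonlinear function $f(Q)$ only if $Q$ is monotone. To our knowledge, neither obstacle has been resolved for $\Lambda$CDM on the third flat branch or on the general curved branch.

In this work we resolve both. Theorem~\ref{T1} gives global analytic models for all three signs of the curvature, with or without radiation. Corollary~\ref{C1} selects those without a cosmological constant. Theorem~\ref{T2} shows that the resulting list is complete in flat space, and extends this to small curvature. All the arguments are analytic.

Section~\ref{S2} recalls the field equations. In Section~\ref{S3} we reduce the reconstruction problem on each connection. In Section~\ref{S4} we construct the global models in terms of e-folding, and in Section~\ref{S5} we classify them. Section~\ref{S6} discusses the results and their limits.

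\section{Basic formalism of $f(Q)$ gravity}\label{S2}

We use the action
\begin{equation}
S=\int\Big[\tfrac12 f(Q)+\mathcal L_m\Big]\sqrt{-g}\,d^4x ,
\end{equation}
with $8\pi G=1$ and matter coupled only to the metric. The sign of the non-metricity scalar $Q$ is that of \cite{Dimakis}, so $f=Q-2\Lambda$ is general relativity (GR). The metric is
\begin{equation}
ds^2=-dt^2+a^2(t)\,\tilde g_{ij}dx^idx^j,
\end{equation}
where $\tilde g$ has constant curvature $k=0,\pm1$, and $H=\dot a/a$.

The flat, torsion-free connections with the symmetries of this metric are known \cite{Hohmann,DAmbrosio,Dimakis}. Their spatial components are those of $\tilde g$. The other non-zero components are $\Gamma^t_{tt}(t)$ and
\begin{equation}
\Gamma^t_{ij}=a\,y(t)\,\tilde g_{ij},\qquad \Gamma^i_{tj}=\frac{\sigma(t)}{a}\,\delta^i_j ,
\end{equation}
subject to
\begin{equation}
y\sigma=-k,\qquad \frac{d(ay)}{dt}=-k-\Gamma^t_{tt}\,ay,\qquad
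\frac{d}{dt}\frac{\sigma}{a}=\frac{\sigma}{a}\Big(\Gamma^t_{tt}-\frac{\sigma}{a}\Big).
\end{equation}
Hence each of $y$ and $\sigma$ vanishes either identically or nowhere, and there are three cases:
\begin{itemize}
\item $\Gamma_1$: $k=0$ and $y=\sigma=0$;
\item $\Gamma_2$: $k=0$, $y=0$ and $\sigma\neq0$;
\item $\Gamma_3$: $k$ arbitrary, $y\neq0$ and $\sigma=-k/y$.
\end{itemize}
The last case includes both the third flat branch and the curved branch.

Put $\phi=f_Q$ and $V=Qf_Q-f$. The field equations of \cite{Dimakis} can then be written for all three cases as
\begin{align}
Q&=-6H^2+\frac{6k}{a^2}+\frac{3}{a^3}\frac{d}{dt}\big[a^2(y+\sigma)\big],\label{Q}\\
\rho&=3\phi\Big(H^2+\frac{k}{a^2}\Big)-\frac V2-\frac{3\dot\phi}{2a}(y-\sigma),\label{F1}\\
\rho+p&=2\phi\Big(\frac{k}{a^2}-\dot H\Big)-\frac{\dot\phi}{a}(2\dot a+y-3\sigma),\label{F2}\\
0&=(y-\sigma)(\ddot\phi+3H\dot\phi)+2\dot y\,\dot\phi .\label{conn}
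\end{align}
The last one is the connection equation. If $\phi$ and $V$ are treated as independent functions of time, differentiating \eqref{F1} and using \eqref{Q} and \eqref{F2} gives
\begin{equation}\label{bianchi}
\dot\rho+3H(\rho+p)=\frac{Q\dot\phi-\dot V}{2}-\frac{3}{2a}\Big[(y-\sigma)(\ddot\phi+3H\dot\phi)+2\dot y\,\dot\phi\Big].
\end{equation}

\section{Reconstruction of $f(Q)$ theories that admit an exact $\Lambda$CDM model}\label{S3}

We prescribe the expanding history
\begin{equation}\label{lcdm}
3\Big(H^2+\frac{k}{a^2}\Big)=\rho+\Lambda,\qquad \rho=\frac{m}{a^3}+\frac{r}{a^4},\qquad p=\frac{r}{3a^4},
\end{equation}
with $m>0$, $r\ge0$ and $\Lambda>0$. It satisfies $W\equiv\rho+p=2(k/a^2-\dot H)$. Multiplying the matter density in the field equations by a constant would only multiply $f$ by that constant. Throughout we assume
\begin{equation}\label{Kmax}
K_{\max}\equiv\sup_{a>0}|K|<1,\qquad K\equiv\frac{k}{\dot a^2}=-\Omega_k .
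\end{equation}
This holds automatically for $k=0$ and $k=-1$.

By a \emph{reconstruction} we mean a $C^3$ function $f$ and a smooth connection of Section~\ref{S2} that satisfy \eqref{Q}--\eqref{conn} on the history \eqref{lcdm} for all $0<a<\infty$. We call it \emph{bounded} if $f_Q$ is bounded along the history. We identify Lagrangians that agree on the values taken by $Q$.

Write $\phi=1+\psi$. Equations \eqref{F2} and \eqref{F1} become
\begin{align}
\psi W&=\frac{\dot\psi}{a}(2\dot a+y-3\sigma),\label{psi}\\
f&=Q-2\Lambda+(Q-2\rho-2\Lambda)\psi+\frac{3\dot\psi}{a}(y-\sigma).\label{f}
\end{align}
Conversely, suppose that \eqref{conn} and \eqref{psi} hold and that $\dot Q$ never vanishes. Then \eqref{f} defines a function of $Q$. Since the matter is conserved, \eqref{bianchi} gives $\dot V=Q\dot\phi$ for $V=Q\phi-f$. This says that $df/dQ=\phi$, so we have a reconstruction.

If $\psi$ is constant, \eqref{psi} forces $\psi=0$. Then $f=Q-2\Lambda$ and $f_Q=1$ along the solution. This covers GR and the known solutions with constant $Q$ \cite{DAmbrosio,Dimakis}. From now on $f_Q$ is not constant.

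\subsection{Reconstruction for the connections $\Gamma_1$ and $\Gamma_2$}\label{S3A}

For $\Gamma_1$, Eq.~\eqref{psi} gives $\psi\propto1/H$, and \eqref{f} gives \eqref{known}. This reconstruction is bounded, and it holds with radiation as well.

For $\Gamma_2$, Eq.~\eqref{conn} gives $a^3\dot\psi=\text{const}\neq0$. The integral $\int dt/a^3$ diverges at the big bang, so $f_Q$ is unbounded. This applies in particular to the quadratic model of \cite{Chakraborty}.

\subsection{Reconstruction for the connection $\Gamma_3$ with zero charge}\label{S3B}

For $\Gamma_3$, multiplying \eqref{conn} by $a^3y$ turns it into a conservation law (cf.\ \cite{Gomes,Nashed}):
\begin{equation}\label{charge}
a^3(y^2+k)\dot\psi=C .
\end{equation}
Suppose $C=0$. On a maximal interval where $\dot\psi\neq0$ we must have $k=-1$ and $y=\sigma=\pm1$, which is the connection of \cite{Jensko}. There
\begin{equation}\label{open0}
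\dot\psi=\frac{W\psi}{2(H-y/a)},\qquad Q=-6\Big(H-\frac ya\Big)^2,
\end{equation}
with $H-y/a>0$. A non-zero solution of this linear equation cannot reach $\dot\psi=0$, so the interval is the whole history. Since $\dot\psi=f_{QQ}\dot Q$, we need $\dot Q\neq0$ at all times.

The derivative of $H-y/a$ is $-1/a^2-W/2+yH/a$. For $y=1$ it is negative at early times and positive at late times, so this case is excluded. For $y=-1$ it is always negative, and we obtain
\begin{equation}\label{open}
f=Q-2\Lambda-12H\Big(H+\frac1a\Big)\psi,\qquad \psi=c_2\exp\int^t\frac{W\,dt}{2(H+1/a)} .
\end{equation}
This reconstruction is bounded, because $|\psi|$ increases and the integral converges in the future.

\subsection{Reconstruction for the connection $\Gamma_3$ with non-zero charge}

If $C\ne0$, then $y^2+k$, $\dot\psi$ and $\dot Q$ never vanish. Put $\psi=Cu$. Equations \eqref{psi} and \eqref{charge} are equivalent to
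\begin{equation}\label{u}
u=\frac{2\dot a+y+3k/y}{a^4W\,(y^2+k)},\qquad \dot u=\frac{1}{a^3(y^2+k)},
\end{equation}
and \eqref{f} becomes
\begin{equation}\label{F}
f=Q-2\Lambda+C\,F(Q),\qquad F=(Q-2\rho-2\Lambda)\,u+\frac{3}{a^4y},\qquad \frac{dF}{dQ}=u .
\end{equation}
Inserting the first equation of \eqref{u} into the second gives a first-order equation for $y$ that contains neither $f$ nor $C$. The reconstructions with $C\neq0$ therefore correspond exactly to the global solutions of that equation with $y(y^2+k)\neq0$ and $\dot Q\neq0$.

\section{Global reconstruction in terms of e-folding}\label{S4}

Let a prime denote $d/dN$, where $N=\ln(a/a_0)$ and $a_0$ is the present scale factor. We describe the background by $K$ and by
\begin{equation}
h=\frac{W}{H^2},\qquad \theta=\frac{3ma}{3ma+4r}.
\end{equation}
These obey
\begin{equation}\label{bg}
\frac{H'}{H}=K-\frac h2,\quad K'=K(h-2-2K),\quad h'=h(h+\theta-4-2K),\quad \theta'=\theta(1-\theta).
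\end{equation}
Since $h(3+\theta)/12=\rho/(3H^2)<1+K$, we have
\begin{equation}\label{hbound}
0<h\le(1+K)(4-\theta)\le8 .
\end{equation}

For the connection we use $x=y/\dot a$ and $\kappa=k/y^2=K/x^2$. The equation for $y$ is
\begin{equation}\label{ode}
y'=-\ell y,\qquad \Delta\,\ell=(1+\kappa)\big[2h-2K-2+2\theta+\theta x(1+3\kappa)\big],\qquad \Delta=4+x(1+8\kappa+3\kappa^2).
\end{equation}
It follows that
\begin{equation}\label{xk}
x'=-x\Big(\ell+1+K-\frac h2\Big),\qquad \kappa'=2\ell\kappa .
\end{equation}
With $g=2(1-\kappa)-(1+\kappa)\ell$, Eq.~\eqref{Q} and its derivative read
\begin{equation}\label{Qp}
Q=3H^2(xg-2+2K),\qquad Q'=-3H^2(xJ-2h+8K),\qquad J=g\Big(\ell+1+\frac h2-K\Big)-g' .
\end{equation}

\subsection{The connection equation for positive $y$}

For $x>0$ let $\zeta=x/(x+4)$. Then
\begin{equation}\label{ell}
\ell=(1+\kappa)\,\frac{\frac12(h-K-1+\theta)(1-\zeta)+\theta\zeta(1+3\kappa)}{1+\zeta(8\kappa+3\kappa^2)},\qquad \zeta'=\zeta(1-\zeta)\frac{x'}{x}.
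\end{equation}
By \eqref{bg}, \eqref{xk} and \eqref{ell}, the quantities $\ell$, $g$ and $J$ are fixed smooth functions of $(\zeta,\kappa,K,h,\theta)$ on the compact box
\begin{equation}\label{box}
0\le\zeta\le1,\quad |\kappa|\le\tfrac1{10},\quad |K|\le1,\quad 0\le h\le8,\quad 0\le\theta\le1 .
\end{equation}
In particular $\ell$ is bounded, so a positive solution can be continued for as long as $|\kappa|\le1/10$. Below, $M$ denotes an absolute constant that may change from line to line. On the box, \eqref{ell} gives
\begin{equation}\label{gron}
-M(|K|+1-\theta)\le\ell\le M(h+|K|+x),\qquad
\Big(\frac1y\Big)'\le\frac{M(h+|K|)}{y}+\frac{M}{\dot a}.
\end{equation}

We need explicit values on three subsets of the box. First, for $\kappa=K=0$ put
\begin{equation}
c=2+2\theta,\qquad b=c-2h,\qquad \nu=2+2\theta-2\theta^2 .
\end{equation}
Then
\begin{equation}\label{flat}
\ell=\theta-\frac b4(1-\zeta),\qquad \frac{x'}{x}=-\frac{c+b\zeta}{4},\qquad \frac{Q}{3H^2}=(2-\theta)x-2+b\zeta .
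\end{equation}
Differentiating the last expression with the help of \eqref{bg}, we find that $\Pi\equiv(x+4)(xJ-2h+8K)$ reduces to
\begin{equation}\label{Pi0}
\Pi_0=\Big[\nu+\frac{(2-\theta)h}{2}\Big]x^2+2\nu x-8h+bc\,\zeta+b^2\zeta^2 .
\end{equation}
Second, for $\zeta=1$ and $\kappa=0$ we have $\ell=\theta$, and
\begin{equation}\label{Jinf}
J=(2-\theta)\Big(1+\theta+\frac h2-K\Big)+\theta(1-\theta)\ge1-K_{\max}.
\end{equation}
Third, for $h=K=\kappa=0$ and $\theta=1$ we have $\ell=\zeta$, and
\begin{equation}\label{JdS}
J=(1+\zeta)\big[1+(1-\zeta)^2\big]\ge1 .
\end{equation}

\subsection{The early and late epochs}

Consider small $a$ and $x\ge2$, so that $|\kappa|\le|K|/4$.

If $r=0$, then $\theta=1$, $h\to3$ and $K\to0$. Thus $x'/x=-1+\zeta/2+o(1)<0$, and the inequality $x>3$ persists towards the past. At $h=3$ and $x\ge3$, Eq.~\eqref{Pi0} gives
\[
\Pi_0\ge\tfrac72x^2+4x-28\ge\tfrac12x(x+4).
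\]
Hence $xJ-2h+8K\ge x/2-o(1)\,x\ge1$.

If $r>0$, then $\theta\sim3ma/(4r)$, $h=4-4\theta/3+O(\theta^2)$ and $K=O(\theta^2)$. Thus $x'/x=(x-2)/(x+4)+O(\theta)$. On the curve $x=2+\sqrt\theta$ we have
\[
\big(x-2-\sqrt\theta\,\big)'=\tfrac13\sqrt\theta-\tfrac12\sqrt\theta+O(\theta)<0,
\]
so the inequality $x>2+\sqrt\theta$ persists towards the past. At $(h,\theta)=(4,0)$ and $x\ge2$,
\[
\Pi_0=2(3x+8)(x-2)+12\zeta(3\zeta-1)\ge4(x+4)(x-2).
\]
Hence $xJ-2h+8K\ge4(x-2)-O(\theta)\,x\ge\sqrt\theta$ above that curve.

In both cases $Q'\le-3H^2\sqrt\theta$, and $\int H^2\sqrt\theta\,dN$ diverges at the big bang. This proves the following.

\begin{lemma}\label{L1}
For every sufficiently small $a_1$, a solution with $x>2+\sqrt\theta$ at $a_1$ extends to $(0,a_1]$ and obeys this inequality there. It has $Q'<0$ on that interval, and $Q\to+\infty$ as $a\to0$.
\end{lemma}

We turn to large $a$. By \eqref{JdS} there is an absolute constant $0<\eta\le1/10$ such that $J\ge1/2$ whenever $h$, $|K|$, $1-\theta$ and $|\kappa|$ are at most $\eta$. Take $Y>0$ with $|k|\le\eta Y^2$.

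The functions $h$, $K$, $1-\theta$ and $1/\dot a$ decay exponentially in $N$. If $a_2$ is large and $y(a_2)>2Y$, Gronwall's inequality applied to \eqref{gron} therefore keeps $y>Y$ for all $a\ge a_2$. Then
\[
xJ-2h+8K\ge\frac{Y}{2\dot a}-O(a^{-2})>0 .
\]
The lower bound on $\ell$ in \eqref{gron} shows that $y$ is bounded above. So $x$ decays exponentially, $\ell$ is integrable, and $y$ converges. With \eqref{Qp} we obtain the following.

\begin{lemma}\label{L2}
Let $Y>0$ and $|k|\le\eta Y^2$. For every sufficiently large $a_2$, a solution with $y(a_2)>2Y$ extends to $[a_2,\infty)$, with $y>Y$ and $Q'<0$. Moreover $y\to y_\infty<\infty$ and $Q\to-2\Lambda$.
\end{lemma}

\subsection{Reconstruction from the big bang to the de Sitter future}\label{S4C}

Let $y_\lambda$ be the solution with $y(a_0)=\lambda>0$, and let $F_\lambda$ be the corresponding function \eqref{F}. Fix $Y$ and $a_1<a_0<a_2$ as in the two lemmas.

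Since $\ell$ is bounded on the box, for large $\lambda$ the solution exists on $[a_1,a_2]$ and satisfies $y_\lambda\ge\lambda(a_1/a_2)^M$. As $\lambda\to\infty$ we therefore have $x\to\infty$ and $\kappa\to0$ uniformly on this interval. By \eqref{Jinf}, $Q'<0$ there for large $\lambda$, and the hypotheses of both lemmas hold at the endpoints. So $y_\lambda$ is global, $|\kappa|\le1/10$ throughout, and $Q$ decreases from $+\infty$ to $-2\Lambda$. We now derive the properties of $F_\lambda$ from these facts and the lemmas.

\emph{Analyticity.} Equation \eqref{ode} is analytic and $Q'\ne0$, so $F_\lambda$ is analytic on $(-2\Lambda,\infty)$. At the endpoint put $\varepsilon=1/a$ and $H_\infty=\sqrt{\Lambda/3}$. The quantities $h$, $K$, $1-\theta$ and $x=\varepsilon y/H$ are analytic in $(\varepsilon,y)$ and vanish at $\varepsilon=0$. So does $\ell$. Therefore $dy/d\varepsilon=\ell y/\varepsilon$ is a regular analytic equation near $(0,y_\infty)$, and $y$ is analytic in $\varepsilon$. Equations \eqref{Qp} and \eqref{u} give
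\begin{equation}\label{late}
Q+2\Lambda=6H_\infty\Big(y_\infty-\frac{k}{y_\infty}\Big)\varepsilon+O(\varepsilon^2),\qquad
u=u_\infty\Big[1-\frac{m\varepsilon^3}{2\Lambda}+O(\varepsilon^4)\Big],\qquad
u_\infty=\frac{2H_\infty}{m(y_\infty^2+k)} .
\end{equation}
The coefficient of $\varepsilon$ in the first expansion is positive, so $F_\lambda$ extends analytically through $Q=-2\Lambda$.

\emph{Distinctness.} By \eqref{late}, the Taylor coefficients of $f_Q$ at $-2\Lambda$ determine $Cu_\infty$ and $y_\infty-k/y_\infty$. These determine $y_\infty$, and hence $\lambda$ and $C$.

\emph{The coupling.} By \eqref{u}, $u$ is positive and increasing, so $0<u<u_\infty$. If $r>0$, then $u\to0$ at the big bang. Otherwise the first equation of \eqref{u} would give $y^2=O(\dot a)$. The second would then give $du/da\ge\text{const}/(a^3\dot a^2)\ge\text{const}/a$, which contradicts $u>0$.

We have proved our first main result.

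\begin{theorem}\label{T1}
Assume \eqref{lcdm} and \eqref{Kmax}, with $k=0$ or $\pm1$. For every sufficiently large $\lambda$ and every $C\neq0$,
\begin{equation}\label{family}
f(Q)=Q-2\Lambda+C\,F_\lambda(Q)
\end{equation}
is a bounded reconstruction, along which $Q$ decreases from $+\infty$ to $-2\Lambda$. The function $f$ is nonlinear and is analytic on an open interval containing $[-2\Lambda,\infty)$. Different pairs $(\lambda,C)$ give different functions. For $C>-1/u_\infty$ the coupling $f_Q$ lies between positive constants, and it tends uniformly to $1$ as $C\to0$. If $r>0$, then $f_Q\to1$ at the big bang.
\end{theorem}

\subsection{Reconstruction without a cosmological constant}

In \eqref{known} and \eqref{open} one has $Q<-2\Lambda$, so the history does not determine $f$ near $Q=0$. The solutions of Theorem~\ref{T1} pass through $Q=0$. Thus $f(0)$, which measures the vacuum energy of Minkowski space, is fixed by the reconstruction.

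Let $\bar u$ be the mean of $u$ over $-2\Lambda\le Q\le0$, so that $0<\bar u<u_\infty$. Equation \eqref{F} gives $F_\lambda(-2\Lambda)=-4\Lambda u_\infty$. Integrating $dF_\lambda/dQ=u$, we find
\begin{equation}
f(0)=-2\Lambda\big[1+C(2u_\infty-\bar u)\big].
\end{equation}

\begin{corollary}\label{C1}
For each $\lambda$ in Theorem~\ref{T1}, exactly one member of \eqref{family} has $f(0)=0$, namely the one with $C=-1/(2u_\infty-\bar u)$. Along the whole history it satisfies
\[
0<\frac{u_\infty-\bar u}{2u_\infty-\bar u}<f_Q<1 .
\]
\end{corollary}

These models have Minkowski space as a vacuum solution and expand exactly as $\Lambda$CDM. They are not close to GR, since the future limit of $f_Q$ is below $1/2$.

\section{Classification of the reconstructions}\label{S5}

Now assume $K_{\max}\le\delta$, where $\delta$ is a small absolute constant. The constants in $O(\delta)$ are also absolute. For $k=0$ all such terms vanish, and no assumption is being made.

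By Sections~\ref{S3A} and \ref{S3B}, it remains to consider a bounded reconstruction on $\Gamma_3$ with $C\neq0$. The function $u$ is then monotone and bounded, while $\int dt/a^3$ diverges at the big bang. By \eqref{u}, $|y|$ is unbounded as $a\to0$. Hence there are arbitrarily early times at which $|\kappa|$ is as small as we wish. For $k=-1$ it also follows that $|y|>1$ at all times.

We will use the fact that $|K|$ decreases towards the past when $a$ is small. So $|\kappa|=|K|/x^2$ decreases towards the past whenever $|x|$ increases in that direction.

\subsection{Exclusion of negative $y$}

Suppose $y<0$. Equations \eqref{ode} and \eqref{xk} can be written as $\Delta x'=-xP$, where
\begin{equation}
P=(1+\kappa)\big[2h-2K-2+2\theta+\theta x(1+3\kappa)\big]+\Delta\Big(1+K-\frac h2\Big).
\end{equation}
With $A=1+\theta-h/2$, this is
\[
P=c+Ax+O(|\kappa|+|K|)(1+|x|),\qquad c+Ax=A(x+4)-b .
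\]

\emph{The solution has $\Delta<0$ at some early time.} As $a\to0$, the pair $(A,c)$ tends to $(1/2,4)$ or to $(-1,2)$. So $P\ge1$ for $-5\le x<0$, if $a$ and $|\kappa|$ are small. Take such a time and suppose $\Delta\ge0$. Then $x\ge-5$, and $\Delta=0$ is impossible because $P\neq0$. Hence $(\ln|x|)'=-P/\Delta\le-1/4$. All these conditions persist towards the past, so $|x|\to\infty$, contradicting $x\ge-5$. Thus $\Delta<0$ at the chosen time, and so $x<-3$.

\emph{The solution cannot reach $\Delta=0$ later.} For $x\le-3$ we have $|\kappa|\le\delta/9$, and $\Delta>0$ at $x=-3$. A first zero of $\Delta$ therefore has $x=-4+O(\delta)$. There $P=0$, so $b=O(\delta)$, that is, $h=1+\theta+O(\delta)$. By \eqref{bg},
\[
A=\tfrac12(1+\theta)+O(\delta),\qquad b'=6+4\theta-6\theta^2+O(\delta).
\]
Differentiating $\Delta x'=-xP$ at this point gives $\Delta'x'=-xP'$, which is
\begin{equation}
x'^2-4Ax'+4b'=O(\delta)(1+x'^2).
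\end{equation}
Up to $O(\delta)$ we have $0\le A\le1$ and $b'\ge4$. Since $x'^2-4|x'|+16\ge(1+x'^2)/2$, the equation has no real solution for small $\delta$.

\emph{The solution cannot keep $\Delta<0$ forever.} At late times $(A,c)\to(2,4)$ and $K\to0$. For $x<-3$ we then have $P\le-|x|/2$ and $-2|x|\le\Delta<0$. So $(\ln|x|)'\le-1/4$, contradicting $x<-3$.

Therefore $y>0$. For flat dust, the locus $\Delta=0$ is the singularity $x=-4$ noted in \cite{Chakraborty}.

\subsection{The direction of evolution of $Q$}

For small $a$ and $|\kappa|$, Eq.~\eqref{flat} gives $(\ln x)'\le-1/6$ whenever $0<x\le1$. Following the solution backwards from an early time with small $|\kappa|$, we conclude that
\begin{equation}\label{x1}
x>1\quad\text{for all sufficiently small }a .
\end{equation}
If $r=0$, then $x'/x=-1+\zeta/2+o(1)$, so $x\to\infty$ as $a\to0$. By Lemma~\ref{L1}, $Q$ is decreasing.

Now let $r>0$ and suppose that $Q$ is increasing. Equations \eqref{Q} and \eqref{lcdm} give
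\begin{equation}\label{int}
\frac{d}{dt}\Big[a^2\Big(y-\frac ky\Big)\Big]=\frac{a^3}{3}\Big(Q+2\Lambda+2\rho-\frac{12k}{a^2}\Big).
\end{equation}
If $Q\ge-2\Lambda$ at some time, integration shows that $y\ge\text{const}\cdot a$ at late times. Then $x$ is bounded away from zero and $\kappa\to0$. But in that case \eqref{flat} gives $x'/x=-1-\zeta+o(1)$, so $x\to0$, a contradiction.

Hence $Q<-2\Lambda$ at all times, and \eqref{int} gives $y-k/y\le\text{const}/a$ at late times. This is impossible for $k=-1$, where $y+1/y\ge2$. It is also impossible for $k=0$, where \eqref{gron} bounds $1/y$.

So $Q$ can increase only if $k=+1$, $r>0$ and $Q<-2\Lambda$ throughout. We set this sector aside and take $Q'<0$ from now on.

\subsection{Bounds on solutions with decreasing $Q$}

\emph{The quantity $\kappa$ is uniformly small.} Choose an absolute constant $0<x_1<1$ with $x_1|J|\le1$ on the box. If $x=x_1$ and $h\ge1$, then $|\kappa|\le\delta/x_1^2$ and
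\[
xJ-2h+8K\le-1+8\delta<0,
\]
which contradicts $Q'<0$. By \eqref{x1}, we therefore have $x>x_1$ up to the first time $a_*$ at which $h=1$.

After that time, \eqref{bg} gives $h'\le-h$ and $(\ln\dot a)'\ge1/3$. For as long as $|\kappa|\le1/10$, Gronwall's inequality applied to \eqref{gron} yields
\begin{equation}\label{lower}
\frac1y\le M\Big(\frac1{y(a_*)}+\frac1{\dot a(a_*)}\Big)\le\frac{M}{\dot a(a_*)},\qquad a\ge a_* .
\end{equation}
This gives $|\kappa|\le M|K(a_*)|$. For small $\delta$, continuity then shows that
\begin{equation}\label{ksmall}
|\kappa|\le M\delta\quad\text{for all }a .
\end{equation}
By \eqref{lower} and \eqref{ksmall}, the solution meets the hypothesis of Lemma~\ref{L2} for a suitable $Y$ and all large $a_2$.

\emph{The solution also meets the hypothesis of Lemma~\ref{L1}.} We have seen this for $r=0$. For $r>0$, small $a$ and $1\le x\le2$, we have
\[
\frac{Q}{3H^2}=(2-\theta)x-2+b\zeta+O(\theta^2),\qquad b=-6+\tfrac{14}{3}\theta+O(\theta^2).
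\]
The expression $(2-\theta)x-2+b\zeta$ increases with $x$ on this range, and equals $-4\theta/9+O(\theta^2)$ at $x=2$. So $x\le2$ would imply $Q\le-\theta H^2$. Since $\theta H^2\to\infty$ and $Q$ is decreasing, this is impossible for small $a$.

Hence $\xi=x-2$ is positive for small $a$. Equation \eqref{flat} gives
\[
\frac{x'}{x}\le\frac{\xi}{x+4}-\frac\theta2+O(\theta^2),
\]
and so $\xi'\le\zeta\xi$. Suppose that $\xi\le\sqrt\theta$ for all small $a$. Then $\zeta<2/5$, and integrating backwards gives $\xi\ge\text{const}\cdot a^{2/5}$. This contradicts $\xi\le\sqrt\theta=O(a^{1/2})$. Thus $x>2+\sqrt\theta$ at arbitrarily early times.

Both lemmas therefore apply, and the solution has all the properties derived in Section~\ref{S4C}.

\subsection{The threshold}

Let $\mathcal A$ be the set of values $\lambda=y(a_0)$ of the bounded reconstructions with $Q'<0$. It is non-empty by Theorem~\ref{T1}. It is bounded away from zero by \eqref{lower} and by the bound $x>x_1$ before $a_*$.

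The set $\mathcal A$ is open. Indeed, the hypotheses of the two lemmas and the condition $Q'<0$ on $[a_1,a_2]$ are strict inequalities, and the solution depends continuously on $\lambda$.

It remains to show that $\mathcal A$ is closed under increasing $\lambda$. Equation \eqref{hbound} gives $-b\le6-4\theta+8\delta$. Also $\nu\ge2$ and $0<\partial_x\zeta\le1/4$. So \eqref{Pi0} yields
\begin{equation}
\partial_x\Pi_0\ge4x+2\nu-(3-2\theta)(1+\theta)-8\delta
=4x+1+3\theta-2\theta^2-8\delta\ge4x+1-8\delta .
\end{equation}
On the box we can write $J=J|_{\kappa=K=0}+\kappa J_1+KJ_2$ with $J_1$ and $J_2$ smooth. Then
\[
\Pi-\Pi_0=(x+4)\big[x(\kappa J_1+KJ_2)+8K\big].
\]
At fixed $a$ we have $x\,\partial_x\zeta=\zeta(1-\zeta)$ and $x\,\partial_x\kappa=-2\kappa$. In the region \eqref{ksmall} it follows that
\begin{equation}\label{mono}
\partial_x\Pi\ge4x+1-O(\delta)(1+x)>0 .
\end{equation}

Take $\lambda\in\mathcal A$ and $\tilde\lambda>\lambda$. Solutions do not cross, so $y_{\tilde\lambda}>y_\lambda$. Thus $y_{\tilde\lambda}$ stays in the region \eqref{ksmall} and is global. By \eqref{mono} it has $\Pi>0$, that is, $Q'<0$. It satisfies the hypotheses of both lemmas, so $\tilde\lambda\in\mathcal A$.

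Therefore $\mathcal A=(\lambda_*,\infty)$ for some $\lambda_*>0$. Together with Section~\ref{S3}, this proves our second main result.

\begin{theorem}\label{T2}
There is an absolute constant $\delta>0$ such that, for every history \eqref{lcdm} with $K_{\max}\le\delta$, and in particular for every flat history, there is a threshold $\lambda_*>0$ with the following property. The bounded reconstructions with non-constant $f_Q$ are exactly:
\begin{enumerate}
\item the models \eqref{known} with $c_1\neq0$, on $\Gamma_1$, if $k=0$;
\item the models \eqref{open} with $c_2\ne0$, on the connection $y=-1$, if $k=-1$;
\item the models \eqref{family} with $C\neq0$ and $\lambda>\lambda_*$.
\end{enumerate}
When both $k=+1$ and $r>0$, the statement is restricted to reconstructions with $Q\ge-2\Lambda$ at some time. The conclusions of Theorem~\ref{T1} and Corollary~\ref{C1} hold for every $\lambda>\lambda_*$.
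\end{theorem}

\subsection{The threshold for flat dust}

For $k=r=0$ we can locate the threshold explicitly. Let $\Omega=\rho/(3H^2)$, so that $h=3\Omega$ and $b=4-6\Omega$. Label each positive solution by the value $x_T$ of $x$ at $\Omega=2/3$, where the acceleration begins. At that time $\Pi_0=3x_T^2+4x_T-16$, so it is necessary that $x_T>(2\sqrt{13}-2)/3$.

Conversely, let $x_T\ge5/2$. By \eqref{flat}, $x$ decreases with time. For $\Omega\ge2/3$ we thus have $x\ge5/2$, and
\[
\Pi_0\ge\Big(2+\frac{3\Omega}{2}\Big)x^2+4x-24\Omega-4\ge\frac{37}{2}-\frac{117}{8}\Omega>0 .
\]
For $\Omega\le2/3$ we have $b\ge0$, so $ay$ increases with time. Since $x=ay/(a^2H)$ and $a^2H\propto\Omega^{-2/3}(1-\Omega)^{1/6}$, we get $x\ge3^{-1/6}x_T(3\Omega/2)^{2/3}$. This gives $x^{3/2}\ge9\Omega/2$, and
\[
\Pi_0\ge2x^2+4x-24\Omega\ge4\sqrt2\,x^{3/2}-24\Omega>0 .
\]
So the new models exist exactly when $x_T>x_*$, where $x_*$ is a pure number with
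\begin{equation}
1.73<x_*<2.5 .
\end{equation}

\section{Discussion}\label{S6}

We have reconstructed the entire $\Lambda$CDM history in $f(Q)$ gravity for flat, open and closed universes, including radiation. The nonlinear equation anticipated in \cite{GMS} for the curved case reduces to the single first-order equation \eqref{ode}. The Lagrangian then follows from \eqref{F} with no further integration. The resulting models are single-valued and analytic, their coupling can be kept positive and as close to $1$ as desired, and a one-parameter subfamily has no cosmological constant.

In flat space the list of bounded reconstructions is complete. The second connection gives none. On the third, negative $y$ never gives a global solution, and positive $y$ gives a theory exactly when it lies above the threshold.

The classification has limits. We have not computed $\delta$, so we do not claim that the curved part of Theorem~\ref{T2} covers the whole observationally allowed range of $\Omega_k$. Theorem~\ref{T1} does not depend on $\delta$. We have also not classified closed universes with radiation in which $Q<-2\Lambda$ throughout, reconstructions with unbounded $f_Q$, or connections with less symmetry than the metric.

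Finally, all our results concern the background. The condition $f_Q>0$ gives the tensor modes the correct sign, but it does not remove the ghost and strong-coupling problems found in cosmological perturbations of $f(Q)$ gravity \cite{Gomes,HHK}. Since the expansion history cannot distinguish the models \eqref{family} from GR, any test of them must come from perturbations or from the local value of $f_Q$.

\section*{Data Availability Statement}
No data were generated or analysed in this work.

\end{document}
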